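\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\la}{\lambda}

\begin{document}

\title{A short proof of the limit law of a second class particle\\
in Hammersley's process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cator and Dobrynin found the asymptotic distribution of a second class particle and of its dual in
a rarefaction fan of Hammersley's process. We give a short, self-contained proof, which also yields
almost sure convergence. The process is driven by the $\beta$-points of a stationary process. In
this coupling, two independent geometric random variables decide on which side of a given ray the
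particle travels.
\end{abstract}

\section{Introduction}

The particle system studied here originates in the work of {\sc Hammersley (1972)} and {\sc Aldous
and Diaconis (1995)} on longest increasing subsequences. We use the version of {\sc Groeneboom
(2002)}, which is built from three independent Poisson processes: sources of intensity $\la$ on the
positive $x$-axis, sinks of intensity $\mu$ on the positive $t$-axis, and $\alpha$-points of
intensity 1 in the quadrant. A particle starts at each source. An $\alpha$-point $(x,t)$ makes the
nearest particle to the right of $x$ jump to $x$ at time $t$. A sink does the same with $x=0$, and
then absorbs the particle. If no particle is available, one is brought in from $+\infty$. The
space-time paths of the particles are disjoint staircases running North and West. Their South-West
corners are the $\alpha$-points, and their North-East corners are called $\beta$-points; see Figure
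\ref{fig}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw[->] (0,0)--(8.2,0) node[right]{$x$};
\draw[->] (0,0)--(0,4.6) node[above]{$t$};
\draw (1.2,0)--(1.2,1)--(0,1);
\draw (3.2,0)--(3.2,1.5)--(1.8,1.5)--(1.8,2.8)--(0,2.8);
\draw (6.2,0)--(6.2,0.7)--(4.6,0.7)--(4.6,2.3)--(2.6,2.3)--(2.6,3.9)--(0,3.9);
\draw (7.4,0)--(7.4,1.9)--(5.7,1.9)--(5.7,3.4)--(3.8,3.4)--(3.8,4.5);
\foreach \x/\y in {1.8/1.5,4.6/0.7,2.6/2.3,5.7/1.9,3.8/3.4}
  \node at (\x,\y) {$\times$};
\foreach \x/\y in {1.2/1,3.2/1.5,1.8/2.8,6.2/0.7,4.6/2.3,2.6/3.9,7.4/1.9,5.7/3.4}
  \fill (\x,\y) circle (2pt);
\draw[dashed] (2.2,0)--(3.2,1.5)--(4.6,2.3)--(5.7,3.4);
\node[below] at (2.2,0) {$p$};
\node[below right] at (3.2,1.5) {$z_1$};
\node[right] at (4.6,2.2) {$z_2$};
\node[right] at (5.7,3.4) {$z_3$};
\end{tikzpicture}
\caption{$\alpha$-points ($\times$), $\beta$-points ($\bullet$) and the sequence of Lemma
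\ref{lem:key}.}\label{fig}
\end{center}
\end{figure}

When $\la\mu<1$ there is a rarefaction fan, in which a second class particle picks a random
direction. The main theorem of {\sc Cator and Dobrynin (2006)} gives the law of this direction.
Their proof adapts the method of {\sc Ferrari and Kipnis (1995)}. It passes from the strong law for
second class particles in equilibrium to local convergence along rays, then expands the mean flux
to first order, and finally interchanges two limits. {\sc Coletti and Pimentel (2007)} combine the
same expansion with a hydrodynamic limit. They also prove almost sure convergence, using tail
estimates of Baik and Rains and the straightness of longest paths. Closest to the present paper is
{\sc Cator and Pimentel (2013)}, where the limit law is expressed, for general initial data, as the
probability that the maximum of one random walk exceeds that of another. That proof needs the
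existence and the distribution of Busemann functions, which rest on the coalescence of infinite
longest paths, and it needs control of the location of the maxima. {\sc Bufetov and Dordzhiev
(2026)} obtain an analogous formula for ASEP by Hecke algebra methods.

We arrive at the two maxima of Cator and Pimentel without any of these tools. We take the
$\beta$-points of a stationary process as our $\alpha$-points. The stationary flux then bounds the
length of every increasing path, and the bound is attained along explicit paths. This gives a
pathwise inequality, (\ref{eq:sandwich}) below, from which the theorem can be read off. The only
probabilistic ingredients are Burke's theorem, the strong law for Poisson variables and the
gambler's ruin formula. The proof is in Section 2. In the final section we include a brief proof of
Burke's theorem, so that no result about the process is taken on trust.

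Several pieces of the argument are borrowed. The dual points of one process drive a second process
in the multi-line construction of {\sc Ferrari and Martin (2009)}. That second class particles
follow longest paths through the $\beta$-points goes back to {\sc Cator and Groeneboom (2005)}, and
is also noted by Cator and Dobrynin. We find the direction of such paths as is done for Busemann
geodesics in {\sc Damron and Hanson (2014)} and {\sc Georgiou, Rassoul-Agha and Sepp\"al\"ainen
(2017)}.

\section{The speed of a second class particle in a rarefaction fan}

Fix $\la,\mu\geq 0$ with $\la\mu<1$, and write $L_{\la,\mu}$ for the process described above. An
extra source at the origin produces one extra particle at time $t$. This is the {\em second class
particle}, and we call its position $X_t$. An extra sink at the origin produces one missing
particle, the {\em dual second class particle}, with position $X'_t$. (The value $+\infty$ can
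occur if $\la=0$.) Both $X_t$ and $X'_t$ are non-decreasing in $t$. Indeed, two configurations that
differ by one particle make the same jumps until that particle jumps. The smaller configuration then
uses its next particle to the right, so the discrepancy moves to the right.

We first recall the description of $X$ and $X'$ by longest paths. Inequalities between points of
the plane are meant in both coordinates. For $p\leq z$, let $\ell(p,z)$ be the largest $n$ for
which there are $\alpha$-points $q_1,\dots,q_n$ with $p<q_1<\dots<q_n\leq z$. Let $S(u)$ be the
number of sources in $[0,u]$ and $W(v)$ the number of sinks in $[0,v]$. For $z=(x,t)$ put
\[
H(z)=\max_{0\leq u\leq x}\{S(u)+\ell((u,0),z)\},\qquad
V(z)=\max_{0\leq v\leq t}\{W(v)+\ell((0,v),z)\}.
\]
These are the largest numbers of points on a weakly North-East path from the origin to $z$ that
starts horizontally, respectively vertically. The {\em flux} $F(z)$ is the number of space-time
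paths that meet $R_z=[0,x]\times[0,t]$. It equals $W(t)$ plus the number of particles in $(0,x]$ at
time $t$. The following deterministic lemma is well known; see for example {\sc Cator and Pimentel
(2013)}.

\begin{lemma}\label{lem:HV}
Let $z=(x,t)$ with $x,t>0$. Then $X_t>x$ if and only if $V(z)>H(z)$, and $X'_t>x$ if and only if
$V(z)\geq H(z)$.
\end{lemma}

\begin{pf}
Number the space-time paths starting from the origin. A weakly North-East path collects at most one
point from each. Conversely, if path $k$ meets $R_z$, then it has a source, sink or $\alpha$-point
$q\leq z$, and path $k-1$ meets $R_q$. Iterating this gives $F=\max(H,V)$.

The extra source raises $F(z)$ by $1_{\{X_t\leq x\}}$, and it turns $\max(H,V)$ into $\max(H+1,V)$.
The extra sink raises $F(z)$ by $1-1_{\{X'_t\leq x\}}$, and it turns $\max(H,V)$ into
$\max(H,V+1)$.
\end{pf}

For $\rho>0$, let $L_\rho=L_{\rho,1/\rho}$ be the stationary process. We need the following part of
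Burke's theorem, which is proved again in Section 3.

\begin{thm}[Cator and Groeneboom]\label{thm:burke}
The $\beta$-points of $L_\rho$ form a Poisson process of intensity $1$ in the quadrant. At each
fixed time, the particles of $L_\rho$ form a Poisson process of intensity $\rho$.
\end{thm}

So the $\beta$-points of $L_\rho$ can serve as the $\alpha$-points of another process. The point of
doing so is that longest paths through them are visible in the picture of $L_\rho$.

\begin{lemma}\label{lem:key}
Let $\Phi$ be the flux of $L_\rho$, and let $\ell$ be computed from the $\beta$-points of $L_\rho$.
Almost surely, the following holds for every $p\in[0,\infty)^2$.

\noindent (i) $\ell(p,z)\leq\Phi(z)-\Phi(p)$ for all $z\geq p$.

\noindent (ii) Equality holds along a sequence $p<z_1<z_2<\cdots$ with
$z_n/n\to\bigl(\frac{1}{2\rho},\frac{\rho}{2}\bigr)$.
\end{lemma}

\begin{pf}
{\bf (i)} No space-time path contains two points $q<q'$. Hence $\beta$-points with
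$p<q_1<\dots<q_n\leq z$ lie on $n$ different paths, each of which meets $R_z$ and misses $R_p$.

\noindent{\bf (ii)} Put $z_0=p$. Given $z_n=(x_n,t_n)$, take the first particle of $L_\rho$ that is
strictly to the right of $x_n$ at time $t_n$, and let $z_{n+1}$ be the $\beta$-point from which it
next jumps (see Figure \ref{fig}). This particle exists and does jump, because there are infinitely
many sources and sinks. Its path has number $\Phi(z_n)+1$, so $\Phi(z_{n+1})=\Phi(z_n)+1$. Together
with (i) this gives
\begin{equation}\label{eq:equal}
n\leq\ell(p,z_n)\leq\Phi(z_n)-\Phi(p)=n.
\end{equation}

It remains to find the direction. By Theorem \ref{thm:burke}, $\Phi(x,t)$ is a sum of two Poisson
variables with means $\rho x$ and $t/\rho$. The probability that it deviates from its mean by more
than $\varepsilon(x+t)$ is therefore exponentially small in $x+t$. By the Borel--Cantelli lemma at
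integer points and the monotonicity of $\Phi$, almost surely
\begin{equation}\label{eq:lln}
\Phi(x,t)=\rho x+t/\rho+o(x+t)\qquad(x+t\to\infty).
\end{equation}
Now apply (i) and (\ref{eq:lln}) to $L_\sigma$, whose $\beta$-points have the same law as those of
$L_\rho$. This shows that almost surely, for all rational $\sigma>0$,
\begin{equation}\label{eq:upper}
\ell(0,(x,t))\leq\sigma x+t/\sigma+o(x+t).
\end{equation}
By (\ref{eq:equal}) and (\ref{eq:lln}) we have $(\rho x_n+t_n/\rho)/n\to1$, so $z_n/n$ is bounded.
Since $\ell(0,z_n)\geq n$, it follows from (\ref{eq:upper}) that every limit point $(x,t)$
satisfies
\[
\rho x+t/\rho=1\leq\sigma x+t/\sigma
\]
for all rational, and hence all real, $\sigma>0$. The right side is thus minimal at $\sigma=\rho$,
which forces $x=t/\rho^2$. Therefore $(x,t)=(\frac{1}{2\rho},\frac{\rho}{2})$.
\end{pf}

We can now prove the theorem of Cator and Dobrynin (Theorem 2.5 in the arXiv version of their
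paper), together with the strong law of Coletti and Pimentel. We use the conventions $1/0=\infty$
and $1/\infty=0$.

\begin{thm}\label{thm:main}
In the process $L_{\la,\mu}$, the ratio $X_t/t$ converges almost surely as $t\to\infty$, and
\[
\lim_{x\to\infty}P(X_{ax}>x)=
\begin{cases}
1, & a\geq 1/\mu^2,\\[2pt]
\dfrac{\sqrt a-\la}{1/\mu-\la}, & \la^2\leq a<1/\mu^2,\\[8pt]
0, & 0\leq a<\la^2.
\end{cases}
\]
\end{thm}

\begin{pf}
Fix $\rho$ with $\la<\rho<1/\mu$. Take a stationary process $L_\rho$ with flux $\Phi$, independent
of $S$ and $W$, and use its $\beta$-points as the $\alpha$-points of $L_{\la,\mu}$. By Theorem
\ref{thm:burke}, this gives $L_{\la,\mu}$ the correct law. Define
\[
A=\max_{u\geq0}\{S(u)-\Phi(u,0)\},\qquad B=\max_{v\geq0}\{W(v)-\Phi(0,v)\}.
\]
The four counting processes here are independent Poisson processes, with intensities $\la<\rho$ and
$\mu<1/\rho$. So $A$ and $B$ are the maxima of two independent simple random walks with negative
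drift. By the gambler's ruin formula, $P(A\geq k)=(\la/\rho)^k$ and $P(B\geq k)=(\mu\rho)^k$.
Summing over the value of $A$, we get
\begin{equation}\label{eq:geom}
P(B\geq A)=\frac{1-\la/\rho}{1-\la\mu},\qquad
P(B>A)=\mu\rho\,P(B\geq A)=\frac{\rho-\la}{1/\mu-\la}.
\end{equation}

Lemma \ref{lem:key}(i) shows that $H\leq\Phi+A$ and $V\leq\Phi+B$ everywhere. Let the maxima $A$
and $B$ be attained at $u^*$ and $v^*$. Let $z_n=(x_n,t_n)$ and $w_n=(y_n,s_n)$ be the sequences of
Lemma \ref{lem:key}(ii) that start from $(u^*,0)$ and $(0,v^*)$ respectively. Then
$H(z_n)=\Phi(z_n)+A$ and $V(w_n)=\Phi(w_n)+B$. Hence, for all $n\geq1$,
\begin{equation}\label{eq:sandwich}
V(z_n)-H(z_n)\ \leq\ B-A\ \leq\ V(w_n)-H(w_n).
\end{equation}

Write $\underline U$ and $\overline U$ for the lower and upper limits of $X_t/t$. If $B>A$, then
(\ref{eq:sandwich}) and Lemma \ref{lem:HV} give $X_{s_n}>y_n$ for all $n$. For $s_n\leq t\leq
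s_{n+1}$ we then have $X_t/t\geq y_n/s_{n+1}\to\rho^{-2}$, so $\underline U\geq\rho^{-2}$. If
$B\leq A$, they give $X_{t_n}\leq x_n$ for all $n$. For $t_n\leq t\leq t_{n+1}$ we then have
$X_t/t\leq x_{n+1}/t_n\to\rho^{-2}$, so $\overline U\leq\rho^{-2}$. Let $G(\rho)$ be the right side
in the theorem at $a=\rho^2$. By (\ref{eq:geom}) we have shown that
\begin{equation}\label{eq:bounds}
P(\overline U>\rho^{-2})\leq G(\rho)\leq P(\underline U\geq\rho^{-2}).
\end{equation}

This statement concerns the law of $L_{\la,\mu}$ only, and it holds for every $\rho\in(\la,1/\mu)$.
It extends to all $\rho>0$, since both probabilities are non-decreasing in $\rho$, while $G$ is
continuous, equal to 0 for $\rho\leq\la$ and equal to 1 for $\rho\geq1/\mu$. Thus, for
$0<\sigma<\rho$,
\[
G(\sigma)\leq P(\underline U>\rho^{-2})\leq P(\overline U>\rho^{-2})\leq G(\rho).
\]
Letting $\sigma\uparrow\rho$, we see that both probabilities equal $G(\rho)$. So $\underline U$ and
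$\overline U$ have the same law, and this law has no atoms in $(0,\infty)$. As $\underline
U\leq\overline U$, they are almost surely equal. For $a>0$ it follows that
\[
P(X_{ax}>x)=P\Bigl(\frac{X_{ax}}{ax}>\frac1a\Bigr)\longrightarrow P(\overline U>1/a)=G(\sqrt a).
\]
The case $a=0$ is trivial, since $X_0=0$.
\end{pf}

The dual particle differs only in the way a tie between $A$ and $B$ is broken.

\begin{cor}
In the process $L_{\la,\mu}$, the ratio $X'_t/t$ converges almost surely in $[0,\infty]$, and for
$a>0$,
\[
\lim_{x\to\infty}P(X'_{ax}>x)=
\begin{cases}
1, & a\geq 1/\mu^2,\\[2pt]
\dfrac{1-\la/\sqrt a}{1-\la\mu}, & \la^2\leq a<1/\mu^2,\\[8pt]
0, & a<\la^2.
\end{cases}
\]
\end{cor}

\begin{pf}
By (\ref{eq:sandwich}) and Lemma \ref{lem:HV}, we have $X'_{s_n}>y_n$ for all $n$ if $B\geq A$, and
$X'_{t_n}\leq x_n$ for all $n$ if $B<A$. The first formula in (\ref{eq:geom}) therefore gives
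(\ref{eq:bounds}) for $X'$, where $G(\rho)$ is now the right side above at $a=\rho^2$. The rest of
the proof is unchanged.
\end{pf}

\section{The reversed process in the stationary case}

Theorem \ref{thm:burke} is due to {\sc Cator and Groeneboom (2005)}, and its second statement to
{\sc Groeneboom (2002)}. For completeness we prove it by writing down the density of the space-time
paths. This method is also known; {\sc Boyer, Casse, Enriquez and Singh (2021)} treat much more
general systems of lines.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:burke}:} Fix $R=[0,x]\times[0,t]$. By a {\em diagram} we
mean a finite family of disjoint staircases in $R$, each running North and West from the South or
East side to the North or West side. We require that no two segments are collinear and that none
lies in the boundary. Almost surely, the paths of $L_\rho$ in $R$ form a diagram. Conversely, every
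diagram is produced by exactly one configuration in $R$: the sources are its South endpoints, the
sinks its West endpoints, and the $\alpha$-points its South-West corners. Indeed, since the
staircases are disjoint, each horizontal segment joins its left end to the nearest particle on the
right, or to the East side if there is none.

Let $u_1<\dots<u_k$ be the positions of the vertical segments and $v_1<\dots<v_m$ the heights of
the horizontal ones. Say that two diagrams have the same {\em type} if they differ only by an order
preserving change of these numbers. There are countably many types. The lower end of a vertical
segment is a source or an $\alpha$-point, and the left end of a horizontal segment is a sink or an
$\alpha$-point. So the $u_i$ and $v_j$ are exactly the non-zero coordinates of the Poisson points,
and the type determines how they are assigned to these points. On each type, the law of the diagram
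therefore has the constant density
\[
e^{-\rho x-t/\rho-xt}\,\rho^{\,n_S-n_W}
\]
with respect to $du_1\cdots du_k\,dv_1\cdots dv_m$, where $n_S,n_W,n_N,n_E$ are the numbers of
endpoints on the four sides of $R$.

The rotation of $R$ through $180^\circ$ maps diagrams to diagrams, permutes the types and preserves
Lebesgue measure. It replaces $n_S-n_W$ by $n_N-n_E$. These two numbers are equal, because
$n_S+n_E$ and $n_N+n_W$ both count the staircases. Hence the law of the diagram is invariant under
the rotation. The rotation turns $\beta$-points into $\alpha$-points and the particles at time $t$
into sources, so these are Poisson processes of intensities 1 and $\rho$. Since $R$ was arbitrary,
the theorem follows.\hfill$\Box$

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\small
\item {\sc Aldous, D. and Diaconis, P.} (1995). Hammersley's interacting particle process and
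longest increasing subsequences. {\em Probab. Theory Related Fields} {\bf 103}, 199--213.

\item {\sc Boyer, A., Casse, J., Enriquez, N. and Singh, A.} (2021). Reversible Poisson-Kirchhoff
systems. arXiv:2103.14694.

\item {\sc Bufetov, A. and Dordzhiev, A.} (2026). Second-class particle in ASEP. Rarefaction fan.
arXiv:2611.23191.

\item {\sc Cator, E. and Dobrynin, S.} (2006). Behavior of a second class particle in Hammersley's
process. {\em Electron. J. Probab.} {\bf 11}, 670--685. arXiv:math/0605199.

\item {\sc Cator, E. and Groeneboom, P.} (2005). Hammersley's process with sources and sinks. {\em
Ann. Probab.} {\bf 33}, 879--903.

\item {\sc Cator, E. and Pimentel, L.P.R.} (2013). Busemann functions and the speed of a second
class particle in the rarefaction fan. {\em Ann. Probab.} {\bf 41}. arXiv:1008.1812.

\item {\sc Coletti, C. and Pimentel, L.P.R.} (2007). On the collision between two PNG droplets.
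{\em J. Stat. Phys.} {\bf 126}. arXiv:math/0603382.

\item {\sc Damron, M. and Hanson, J.} (2014). Busemann functions and infinite geodesics in
two-dimensional first-passage percolation. {\em Comm. Math. Phys.} {\bf 325}, 917--963.

\item {\sc Ferrari, P.A. and Kipnis, C.} (1995). Second class particles in the rarefaction fan.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 31}, 143--154.

\item {\sc Ferrari, P.A. and Martin, J.B.} (2009). Multiclass Hammersley--Aldous--Diaconis process
and multiclass-customer queues. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 45}, 250--265.

\item {\sc Georgiou, N., Rassoul-Agha, F. and Sepp\"al\"ainen, T.} (2017). Geodesics and the
competition interface for the corner growth model. {\em Probab. Theory Related Fields} {\bf 169}.
arXiv:1510.00860.

\item {\sc Groeneboom, P.} (2002). Hydrodynamical methods for analyzing longest increasing
subsequences. {\em J. Comput. Appl. Math.} {\bf 142}, 83--105.

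\item {\sc Hammersley, J.M.} (1972). A few seedlings of research. {\em Proc. Sixth Berkeley Symp.
Math. Statist. Probab.} {\bf 1}, 345--394.
\end{list}

\end{document}
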